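\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\mathchardef\hy="2D
\DeclareMathOperator\occ{occ}
\DeclareMathOperator\Ent{Ent}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\tr{tr}
\def\S{\mathfrak{S}}
\def\A{\mathfrak{A}}
\def\C{\mathfrak{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}

\title{Which permutation patterns have continued fractions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Permutations and alternating permutations, counted by occurrences of the pattern $31\hy2$, have continued fractions with positive polynomial coefficients. We prove that this is exceptional. First, we list all generalized patterns whose distribution on the symmetric group has a Jacobi continued fraction with polynomial coefficients: there are eleven. Second, for almost every classical pattern and every $q<1$ close enough to $1$, the associated $q$-factorials, $q$-tangent numbers and $q$-secant numbers are not log-convex. So they are not Stieltjes moment sequences, and they have no positive Stieltjes or branched continued fraction. The proof comes down to the inequality $\pi/4<1$. Finally, we give an explicit criterion for the Hankel determinants of a pattern distribution to have negative coefficients. It applies to the classical patterns $132$ and $1324$.
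\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Write $\S_n$ for the symmetric group on $\{1,\dots,n\}$, and $\A_n$ for the set of $\sigma\in\S_n$ with $\sigma_1>\sigma_2<\sigma_3>\cdots$. The cardinality $E_n$ of $\A_n$ is a secant number for even $n$ and a tangent number for odd $n$.

A \emph{generalized pattern} $\tau$ of length $k$ \cite{BS00} is an element of $\S_k$ cut into blocks by dashes. An \emph{occurrence} of $\tau$ in $\sigma$ is a subsequence that is order-isomorphic to $\tau$ and in which the letters of each block are adjacent. The pattern is \emph{classical} if every block has one letter. Let $\occ_\tau\sigma$ be the number of occurrences. Each pattern gives a $q$-analogue of $n!$ and of $E_n$:
\[
P_n^\tau(q)=\sum_{\sigma\in\S_n}q^{\occ_\tau\sigma},\qquad
E_n^\tau(q)=\sum_{\sigma\in\A_n}q^{\occ_\tau\sigma}.
\]
For a few patterns these polynomials are generated by a \emph{J-fraction}
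\begin{equation}\label{eq:J}
\cfrac{1}{1-b_0t-\cfrac{\lambda_1t^2}{1-b_1t-\cfrac{\lambda_2t^2}{\ddots}}}\,.
\end{equation}
The following statement is contained in the multivariate expansions of Shin and Zeng \cite{SZ10}, and its parts go back to \cite{CM02,HRZ99,Che08}. Put $[h]=1+q+\dots+q^{h-1}$.

\begin{thm}[see \cite{SZ10}]\label{thm:known}
Let $\tau=31\hy2$. The series $\sum P^\tau_n(q)t^n$ equals \eqref{eq:J} with $b_h=[h]+[h+1]$ and $\lambda_h=[h]^2$. The series $\sum E^\tau_{2n}(q)t^{2n}$ and $\sum E^\tau_{2n+1}(q)t^{2n}$ equal \eqref{eq:J} with $b_h=0$ and with $\lambda_h=[h]^2$ and $\lambda_h=[h][h+1]$, respectively.
\end{thm}

Expansions of this kind were extended to many more statistics by Sokal and Zeng \cite{SZ22} and by Blitvi\'c and Steingr\'{\i}msson \cite{BS21}. One reason for seeking them is that they imply positivity. A real J-fraction with all $\lambda_h\ge0$ generates the moments of a positive measure on $\mathbb R$. Stieltjes fractions, Thron fractions and their branched versions have nonnegative Hankel minors whenever their coefficients are nonnegative, and this remains true coefficientwise for polynomial coefficients \cite{PSZ23}. In particular they generate \emph{log-convex} sequences, that is, $a_n^2\le a_{n-1}a_{n+1}$.

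There are signs that such positivity reaches far beyond the solvable cases. Rains \cite{Rai98} showed that the avoidance numbers $P_n^\tau(0)$ of a monotone classical pattern are the moments of a measure on $[0,\infty)$. The same has been suggested for every classical pattern, with substantial numerical support; see \cite{BEGM20,BS21,CCGI22} and the problem list \cite{Vat26}. This raises the question of how far Theorem~\ref{thm:known}, or at least the positivity that it implies, extends to other patterns. For the formula itself we have a complete answer.

\begin{thm}\label{thm:list}
Let $\tau$ be a generalized pattern. The series $\sum P_n^\tau(q)t^n$ has an expansion \eqref{eq:J} with all $b_h,\lambda_h\in\mathbb C[q]$ if and only if $\tau$ is one of
\[
1,\quad 12,\quad 21,\quad 1\hy2,\quad 2\hy1,\quad 123,\quad 321,\quad
2\hy13,\quad 2\hy31,\quad 13\hy2,\quad 31\hy2 .
\]
\end{thm}

Our main result is that, for almost all classical patterns, even log-convexity fails.

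\begin{thm}\label{thm:main}
All but $o(k!)$ of the classical patterns $\tau$ of length $k$ have the following property. There are $q_0\in(0,1)$ and $r_0$ such that, if
\[
a_n=P_n^\tau(q)\quad\text{or}\quad a_n=E_n^\tau(q)\qquad\text{with }q_0<q<1,
\]
or if
\[
a_n=\#\{\sigma\in\S_n:\occ_\tau\sigma\le r\}\qquad\text{with }r\ge r_0,
\]
then neither $(a_{2n})_{n\ge0}$ nor $(a_{2n+1})_{n\ge0}$ is log-convex. In particular, $(a_n)$ is not log-convex and is not the moment sequence of any positive measure on $\mathbb R$.
\end{thm}

The obstruction is a single number attached to the pattern. For a classical pattern $\tau\in\S_k$, define
\begin{equation}\label{eq:g}
\beta_i(x)=k\binom{k-1}{i-1}x^{i-1}(1-x)^{k-i},\qquad
g_\tau(x,y)=\frac1k\sum_{i=1}^k\beta_i(x)\beta_{\tau_i}(y),
\end{equation}
and let $c(\tau)=\int_{[0,1]^2}(g_\tau-1)^2$. Subject to a mild bound on $\int g_\tau^3$, log-convexity fails for long patterns as soon as $c(\tau)\le0.81$. For a random pattern, $c(\tau)$ tends to $\pi/4=0.785\ldots$

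The same number gives information on short patterns. Let $D_m^\tau(q)=\det(P^\tau_{i+j}(q))_{0\le i,j<m}$.

\begin{thm}\label{thm:hankel}
Let $\tau$ be a classical pattern of length $k$ such that
\begin{equation}\label{eq:crit}
c(\tau)<1-2\binom{2k-1}{k}^2\Big/\binom{4k-2}{2k-1}.
\end{equation}
Then $D_m^\tau(q)$ has a negative coefficient for every sufficiently large $m$. This applies to $1\hy3\hy2$, and to eighteen of the twenty-four classical patterns of length four, including $1\hy3\hy2\hy4$.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:main} does not reach $q=0$ or $r=0$, so it does not decide the question on pattern avoidance in \cite{Vat26}. It shows that, for a typical pattern, positivity of the avoidance numbers cannot come from a positive expansion of the whole distribution, as it does in Theorem~\ref{thm:known}. Theorems~\ref{thm:main} and~\ref{thm:hankel} say nothing about monotone patterns.
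\end{rmk}

Theorem~\ref{thm:list} is proved in Section~\ref{sec:list} by a divisibility argument. Section~\ref{sec:density} evaluates $c(\tau)$ for a random pattern, and Section~\ref{sec:tail} bounds the number of permutations with few occurrences. These are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. In Section~\ref{sec:hankel} we deduce Theorem~\ref{thm:hankel} from an asymptotic formula for Hankel determinants.

\section{The patterns with a polynomial J-fraction}\label{sec:list}

Let $\tau$ have length $k$ and $j$ blocks. Put $\delta=q-1$ and write $P_n^\tau=n!+\delta C_n(\delta)$, so that $C_n\in\Z[\delta]$. We have $C_n=0$ for $n<k$ and $C_k=1$. The value $C_n(-1)$ is the number of permutations in $\S_n$ that contain $\tau$. The value $C_n(0)$ is the total number of occurrences in $\S_n$, so
\begin{equation}\label{eq:mean}
C_n(0)=\frac{n!}{k!}\binom{n-k+j}{j}\qquad(n\ge k).
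\end{equation}

The monic Laguerre polynomials
\[
\ell_a(x)=x^a-a^2x^{a-1}+\tfrac12a^2(a-1)^2x^{a-2}-\cdots\in\Z[x]
\]
are orthogonal for the linear functional $x^n\mapsto n!$, with squared norms $a!^2$. Let $\Lambda$ be the functional $x^n\mapsto C_n$. The Gram matrix of the $\ell_a$ for the functional $x^n\mapsto P_n^\tau$ is
\[
G_{ab}=a!^2\,\mathbf 1_{a=b}+\delta\,\Lambda(\ell_a\ell_b)\qquad(a,b\ge0).
\]
Here $\Lambda(\ell_a\ell_b)$ is $0$ for $a+b<k$ and $1$ for $a+b=k$.

\begin{lem}\label{lem:div}
If $\sum P_n^\tau t^n$ has a J-fraction over $\mathbb C[q]$, then the leading $m\times m$ minor of $G$ divides every $m\times m$ minor of $G$.
\end{lem}

\begin{proof}
Let $Z_{n,h}$ be the total weight of the Motzkin paths of length $n$ from height $0$ to height $h$. Rises have weight $1$, and level steps and falls starting at height $i$ have weights $b_i$ and $\lambda_i$. By \cite{Fla80}, $P^\tau_n=Z_{n,0}$. Cutting a path after $a$ steps gives $P^\tau_{a+b}=\sum_hZ_{a,h}\,\lambda_1\cdots\lambda_h\,Z_{b,h}$. Hence
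\[
G=U\operatorname{diag}(1,\lambda_1,\lambda_1\lambda_2,\dots)U^{T}
\]
with $U$ lower unitriangular over $\mathbb C[q]$. By the Cauchy--Binet formula, every $m\times m$ minor is a multiple of $\prod_{h<m}\lambda_1\cdots\lambda_h$, which is the leading one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Reversing or complementing $\tau$ does not change $P_n^\tau$. Up to these symmetries, the listed patterns have the following known expansions \cite{Fla80,FV79,SZ10}.
\[
\begin{array}{c|ccccc}
\tau&1&21&2\hy1&321&31\hy2\\\hline
b_h&(2h+1)q&h+1+hq&q^h([h]+[h+1])&h+1+hq&[h]+[h+1]\\
\lambda_h&h^2q^2&h^2q&q^{2h-1}[h]^2&h^2&[h]^2
\end{array}
\]
Conversely, assume that $k\ge3$ and that a polynomial J-fraction exists. We shall use two known counts (see \cite{RW03,CCGI22}). A classical pattern of length $k$ is contained in $k^2+1$ elements of $\S_{k+1}$. A classical pattern of length $5$ is contained in at least $458$ and at most $462$ elements of $\S_7$.

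\emph{Even length.} Let $k=2h$. Take the rows $0,\dots,h$ of $G$, the columns $0,\dots,h-1$, and either column $h$ or column $h+1$. Lemma~\ref{lem:div} shows that $h!^2+\delta$ divides $\delta\Lambda(\ell_h\ell_{h+1})$. That is,
\begin{equation}\label{eq:even}
C_{k+1}(-h!^2)=2h^2+2h+1 .
\end{equation}
By \eqref{eq:mean}, $h!^2$ then divides $(2h+1)(j+1)-(2h^2+2h+1)$. This integer is nonzero modulo $2h+1$, and its absolute value is at most $2h(h+1)$. For $h\ge3$ we have $2h(h+1)<h!^2$, a contradiction. For $h=2$ the divisibility forces $j=4$. Then $\tau$ is classical and $C_5(-4)\equiv C_5(-1)=17\pmod3$, whereas \eqref{eq:even} gives $C_5(-4)=13$.

\emph{Odd length.} Let $k=2N-1$ and $H=(N-1)!^2$. Set
\begin{align*}
A&=\Lambda(\ell_N^2)=C_{k+1}-2N^2,\\
B&=\Lambda(\ell_N\ell_{N+1})=C_{k+2}-(2N^2+2N+1)C_{k+1}+2N^2(N^2+N+1),
\end{align*}
and note that $\Lambda(\ell_{N-1}\ell_{N+1})=A-2$. Take the rows $0,\dots,N$, the columns $0,\dots,N-1$, and either column $N$ or column $N+1$. Up to a common constant, the two minors are $R$ and $\delta S$, where
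\[
R=H^2N^2+HA\delta-\delta^2,\qquad S=HB-(A-2)\delta .
\]
As $R(0)\ne0$, Lemma~\ref{lem:div} shows that $R$ divides $S$. Substituting $\delta=Hz$, we find that
\[
\bar R=N^2+A(Hz)z-z^2\quad\text{divides}\quad \bar S=B(Hz)-(A(Hz)-2)z
\]
in $\mathbb Q[z]$.

Modulo $H$, the polynomial $\bar R$ is quadratic with leading coefficient $-1$. So its content $d$ is prime to $H$. By Gauss's lemma, $\bar R$ divides $d\bar S$ in $\Z[z]$. But $\bar S$ has degree at most one modulo $H$, so it vanishes modulo $H$. Using \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:odd}
A(0)=2N(j+1-N)\equiv2,\qquad B(0)\equiv0\pmod H .
\end{equation}
Now $0<|A(0)-2|\le2N^2-2$, and $2N^2-2<H$ for $N\ge4$. Only the lengths $5$ and $3$ remain.

\emph{Length five.} Here $H=4$ and $B(0)=21(j+1)(j+2)-150(j+1)+234$, so \eqref{eq:odd} leaves $j=1$ and $j=5$.
\begin{itemize}
\item Let $j=1$ with $\tau$ not monotone. No element of $\S_6$ has two occurrences, so $C_6=12$. Then $\bar R=9-6z-z^2$ is primitive, but $9$ does not divide $\bar S(0)=60$.
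\item Let $j=1$ with $\tau$ monotone. Then $C_6=12+\delta$ and $C_7=126+15\delta+\delta^2$. The polynomial $\bar R=9-6z+3z^2$ does not divide $\bar S=60-32z+12z^2$.
\item Let $j=5$. Then $R(0)=144$ and $R(-1)=111$, so the content of $R$ divides $3$. Hence $37$ divides $S(-1)=4C_7(-1)-1658$. This is impossible for an even number between $174$ and $190$.
\end{itemize}

\emph{Length three.} In terms of $q$ we have $R=P^\tau_4-13-6q-q^2$ and $\delta S=T-(12+q)R$, where $T=P^\tau_5-34-25q-8q^2-q^3$. So $R$ divides $T$. If $R^*$ is the primitive part of $R$, then its value at $q=2$ divides that of $T$. Up to symmetry there are five unlisted patterns, and direct enumeration gives the following table. Polynomials are written as lists of coefficients, starting with the constant term.
\[
\begin{array}{c|l|l|c|c}
\tau&P_4^\tau&P_5^\tau&R^*|_{q=2}&T|_{q=2}\\\hline
132&16,8&63,54,3&3&59\\
1\hy23&15,7,1,1&52,39,13,12,2,1,1&12&282\\
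1\hy32&15,6,3&52,32,23,10,3&5&212\\
1\hy2\hy3&14,6,3,0,1&42,27,24,7,9,6,0,4,0,0,1&25&1996\\
1\hy3\hy2&14,5,4,1&42,21,23,14,12,5,3&19&708
\end{array}
\]
The divisibility fails in every row.
\end{proof}

\section{The density of a random pattern}\label{sec:density}

From now on all patterns are classical, and we omit the dashes. Integrals and norms refer to Lebesgue measure on $[0,1]$ or $[0,1]^2$.

The function $\beta_i$ in \eqref{eq:g} is the density of the $i$th smallest of $k$ independent uniform variables, and $\sum_i\beta_i=k$. Take two independent ordered samples $X_1<\dots<X_k$ and $Y_1<\dots<Y_k$ of this kind. We call the points $z_i=(X_i,Y_{\tau_i})$ a \emph{random copy} of $\tau$. They form a sample of $k$ uniform points conditioned to have pattern $\tau$. For bounded $u$,
\begin{equation}\label{eq:copy}
\E\sum_{i=1}^k u(z_i)=k\int g_\tau u .
\end{equation}
With
\[
B_{ij}=\int\beta_i\beta_j=\frac{k^2}{2k-1}\binom{k-1}{i-1}\binom{k-1}{j-1}\Big/\binom{2k-2}{i+j-2},
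\]
we have
\begin{equation}\label{eq:c}
1+c(\tau)=\int g_\tau^2=\frac1{k^2}\sum_{i,j}B_{ij}B_{\tau_i\tau_j}.
\end{equation}

\begin{defn}
A pattern $\tau\in\S_k$ is \emph{well spread} if $c(\tau)\le0.81$ and $\|g_\tau\|_3\le k^{1/20}$.
\end{defn}

\begin{prop}\label{prop:random}
Let $\tau$ be uniform in $\S_k$. As $k\to\infty$, we have $\E\int g_\tau^3=O(\log^2k)$, and $c(\tau)\to\pi/4$ in probability. Consequently all but $o(k!)$ patterns are well spread.
\end{prop}

\begin{proof}
We have $\sum_{i,j}B_{ij}=k^2$. Writing $p=k-1$, we also have
\[
\tr B=\frac{k^2}{2k-1}\binom{2p}{p}^{-1}\sum_{a=0}^{p}\binom{2a}{a}\binom{2p-2a}{p-a}
=\frac{k^2\,4^{p}}{(2k-1)\binom{2p}{p}}\sim\frac{\sqrt\pi}{2}\,k^{3/2}.
\]
Separating the terms with $i=j$ in \eqref{eq:c} gives
\[
1+\E c(\tau)=\frac{(\tr B)^2}{k^3}+\frac{(k^2-\tr B)^2}{k^3(k-1)}\longrightarrow\frac\pi4+1 .
\]

Next, Stirling's formula gives $\max\beta_i=O\bigl(k/\sqrt{\min(i,k+1-i)}\bigr)$. Therefore
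\[
Q:=\sum_i\int\beta_i^3\le\sum_i(\max\beta_i)^2=O(k^2\log k).
\]
Expand $g_\tau^3$ and group the terms by the number of distinct indices. This yields
\[
\E\int g_\tau^3\le\frac1{k^3}\left(\frac{k^6}{k(k-1)(k-2)}+\frac{3k^2(\tr B)^2}{k(k-1)}+\frac{Q^2}{k}\right)=O(\log^2k).
\]

It remains to bound the variance of $c(\tau)$. The least nonzero eigenvalue of $\sum_{i<j}(1-(i\,j))$ in the regular representation of $\S_k$ is $k$ \cite{DS81}. Hence
\begin{equation}\label{eq:poincare}
\Var c(\tau)\le\frac1{2k}\sum_{i<j}\E\bigl(c(\tau)-c(\tau\circ(i\,j))\bigr)^2 .
\end{equation}
Put $g=g_\tau$, $g'=g_{\tau\circ(i\,j)}$ and $\Delta_{ij}=g-g'$. The difference in \eqref{eq:poincare} is $\int\Delta_{ij}g+\int\Delta_{ij}g'$. By symmetry, these two integrals have the same second moment. Moreover,
\[
\int\Delta_{ij}g=\frac1k\bigl(\gamma_{i\tau_i}+\gamma_{j\tau_j}-\gamma_{i\tau_j}-\gamma_{j\tau_i}\bigr),
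\qquad \gamma_{ab}=\int\beta_a(x)\beta_b(y)\,g(x,y).
\]
Jensen's inequality gives $\gamma_{ab}^2\le\int\beta_a(x)\beta_b(y)g(x,y)^2$. So
\[
\sum_i\gamma_{i\tau_i}^2\le k\int g^3,\qquad
\sum_{a,b}\gamma_{ab}^2\le k^2\int g^2\le k^2\int g^3 ,
\]
where the last step uses $\int g=1$. It follows that $\sum_{i<j}(\int\Delta_{ij}g)^2\le8\int g^3$. By \eqref{eq:poincare},
\[
\Var c(\tau)\le\frac{16}k\,\E\int g_\tau^3\longrightarrow0 .
\]
The last assertion follows from $\pi/4<0.81$ and Markov's inequality.
\end{proof}

\section{Counting permutations with few occurrences}\label{sec:tail}

Fix $K=750$. Cut the unit square into $M\times M$ equal cells, where $M=k^2\,k!$. For a random copy of $\tau$, let $\Omega$ be the event that its points lie in distinct rows and distinct columns of cells. Then $\P(\Omega^c)\le k^2/M=1/k!$. For a probability density $f$ that is constant on cells, define
\[
\Ent f=\int f\log f,\qquad t_\tau(f)=\E\Bigl[\mathbf 1_\Omega\prod_{i=1}^kf(z_i)\Bigr].
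\]

\begin{lem}\label{lem:entropy}
Let $k$ be sufficiently large and let $\tau\in\S_k$ be well spread. If $\Ent f\le K^2/k^2$, then $t_\tau(f)\ge e^{-960}$.
\end{lem}

\begin{proof}
All error terms below are for $k\to\infty$, uniformly in $\tau$ and $f$. Write $g=g_\tau$. The function $\phi(s)=s\log s-s+1$ satisfies
\begin{equation}\label{eq:phi}
\int\phi(f)=\Ent f,\qquad \phi(s)\ge\frac{(s-1)^2}{2\max(1,s)} .
\end{equation}
In particular, the set $F=\{f<1/2\}$ has area $|F|=O(k^{-2})$. Put $\theta=k^{-3/4}$. Define $w=0$ on $F$ and $w=\min(f-1,\theta)$ elsewhere.

By \eqref{eq:phi}, we have $w^2\le2(1+\theta)\phi(f)$ everywhere, and $f-1\le4\phi(f)/\theta$ wherever $f>1+\theta$. Also, $w\ge f-1$ wherever $f\le1+\theta$. Since $\int(f-1)=0$, we get
\[
\|w\|_2\le\sqrt{2(1+\theta)}\,\frac Kk,\qquad \int w\ge-\frac{4K^2}{\theta k^2}=-o(1/k).
\]
The Cauchy--Schwarz and H\"older inequalities, together with $|w|\le1$, give
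\begin{align*}
\int gw&\ge\int w-\sqrt{c(\tau)}\,\|w\|_2\ge-\frac{0.9\sqrt2\,K+o(1)}k,\\
\int gw^2&\le\|g\|_3\Bigl(\int w^2\Bigr)^{2/3}=O(k^{1/20-4/3})=o(1/k).
\end{align*}
Let $W=\sum_i\log(1+w(z_i))$. We have $\log(1+w)\ge w-w^2$, because $w\ge-1/2$. As $0.9\sqrt2\,K<955$, formula \eqref{eq:copy} shows that $\E W\ge-955-o(1)$.

Let $\Omega'$ be the event that $\Omega$ holds and no $z_i$ lies in $F$. Then
\[
1-\P(\Omega')\le\frac1{k!}+k\|g\|_3|F|^{2/3}=O(k^{1/20-1/3})=o(k^{-1/4}).
\]
Since $W\le k\theta=k^{1/4}$, it follows that $\E[W\mid\Omega']\ge-955-o(1)$. On $\Omega'$ we have $\prod_if(z_i)\ge e^W$. By Jensen's inequality,
\[
t_\tau(f)\ge\P(\Omega')\exp\E[W\mid\Omega']\ge e^{-955-o(1)}.\qedhere
\]
\end{proof}

We now pass from densities to permutations. The argument is the elementary half of the large deviation principle for permutations \cite{Tra08,KKRW20}, adapted to cover $\A_n$. Let $\C_n$ stand for either $\S_n$ or $\A_n$. Then
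\begin{equation}\label{eq:size}
|\C_n|=n!\,\omega^ne^{O(1)},
\end{equation}
with $\omega=1$ or $\omega=2/\pi$ respectively. In the second case this holds because the only singularity of $\sec t+\tan t$ of least modulus is a simple pole at $\pi/2$. Put $m(n)=n^k/k!^2$.

\begin{prop}\label{prop:tail}
Fix $k$ and $\tau$ as in Lemma~\ref{lem:entropy}, and let $\sigma$ be uniform in $\C_n$. As $n\to\infty$,
\begin{align}
\P\bigl(\occ_\tau\sigma<e^{-960}m(n)\bigr)&\le\exp\bigl(-K^2n/k^2+o(n)\bigr),\label{eq:tail}\\
\E\occ_\tau\sigma&\le(2+o(1))\,m(n).\label{eq:avg}
\end{align}
\end{prop}

\begin{proof}
Generate $\sigma$ as the pattern of $n$ independent uniform points, conditioned on $\sigma\in\C_n$. Let $N_{ab}$ be the number of points in the cell $(a,b)$, and let $f$ equal $M^2N_{ab}/n$ on that cell. Before conditioning, a given array $(N_{ab})$ has probability
\[
\frac{n!}{\prod N_{ab}!}M^{-2n}\le M^{-2n}\prod\Bigl(\frac n{N_{ab}}\Bigr)^{N_{ab}}=e^{-n\Ent f}.
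\]

Given the array, the patterns inside the $M$ columns are independent and uniform. If $\sigma\in\A_n$, each of them alternates in a direction determined by the array. Thus the conditional probability of $\sigma\in\A_n$ is at most $\prod_aE_{n_a}/n_a!$, where the $n_a$ are the column sums. By \eqref{eq:size}, this is at most $e^{O(M)}E_n/n!$. So conditioning increases the probability of an array by at most a constant factor. There are at most $(n+1)^{M^2}$ arrays. Hence, for both choices of $\C_n$ and each $\eta>0$,
\begin{equation}\label{eq:sanov}
\P(\Ent f>\eta)\le e^{-\eta n+o(n)}.
\end{equation}

The number of occurrences that use distinct rows and distinct columns is
\[
\sum_{a_1<\dots<a_k}\ \sum_{b_1<\dots<b_k}\ \prod_{i=1}^kN_{a_i,b_{\tau_i}}=m(n)\,t_\tau(f).
\]
So \eqref{eq:tail} follows from Lemma~\ref{lem:entropy} and \eqref{eq:sanov}.

The number of $k$-sets with two points in one row or one column is at most
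\[
\frac{n^k}{k!}\cdot\frac{k^2}{M}\max f=m(n)\max f .
\]
Therefore $\occ_\tau\sigma\le m(n)\bigl((\max f)^k+\max f\bigr)$. Since $M$ is fixed, $\max f$ is bounded, and it tends to $1$ in probability by \eqref{eq:sanov}. This proves \eqref{eq:avg}.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

The idea is to look at the sizes where the penalty on occurrences first becomes appreciable. There $a_n/n!$ begins to fall more sharply than the log-convexity of $n!$ can absorb.

Fix $L=1000$. By Proposition~\ref{prop:random}, we may assume that $\tau$ is well spread, that $k\ge L^2$, and that $k$ is large enough for Lemma~\ref{lem:entropy}. In each of the three cases of the theorem, $a_n=|\C_n|\,p_n$ with $0<p_n\le1$. Here $p_n$ is either $\E\,e^{-\varepsilon\occ_\tau\sigma}$, where $q=e^{-\varepsilon}$, or $\P(\occ_\tau\sigma\le r)$.

Fix $\iota\in\{0,1\}$ and suppose that $(a_{2n+\iota})$ is log-convex. For a positive integer $s$, set
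\[
n_0=2k^2s+\iota,\qquad n_-=n_0-2ks,\qquad n_+=n_0+2kLs .
\]
We take the largest $s$ for which
\begin{equation}\label{eq:choice}
3\varepsilon\,m(n_0)\le s,\qquad\text{respectively}\qquad 6\,m(n_0)\le r .
\end{equation}
As $\varepsilon\to0$ or $r\to\infty$, we have $s\to\infty$, and the ratio of the two sides of \eqref{eq:choice} tends to $1$. All estimates below refer to this limit, with $\tau$ fixed. By \eqref{eq:avg} and Jensen's inequality, respectively Markov's inequality, we eventually have $p_{n_0}\ge e^{-s}$.

\subsection{A lower bound for $p_{n_+}$}
The three sizes have the same parity, and $n_++Ln_-=(1+L)n_0$. So log-convexity gives
\[
\log a_{n_+}\ge(1+L)\log a_{n_0}-L\log a_{n_-}.
\]
With $d=2kLs$, we have
\begin{align*}
\log\frac{n_+!}{n_0!}&\le d\log n_0+\frac{d(d+1)}{2n_0}\le d\log n_0+L^2s+O(1),\\
L\log\frac{n_0!}{n_-!}&\ge d\log n_-\ge d\log n_0-4Ls .
\end{align*}
The powers of $\omega$ in \eqref{eq:size} cancel. Using $p_{n_-}\le1$ and $p_{n_0}\ge e^{-s}$, we conclude that
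\begin{equation}\label{eq:lower}
\log p_{n_+}\ge-(L^2+6L)s-O(1)=-1\,006\,000\,s-O(1).
\end{equation}

\subsection{An upper bound for $p_{n_+}$}
The ratio $m(n_+)/m(n_0)$ tends to $(1+L/k)^k$, which is at least $e^{L-1/2}$ because $k\ge L^2$. Hence $e^{-960}m(n_+)\ge e^{39}m(n_0)$ for large $s$. Also $n_+\ge2k^2s$. By \eqref{eq:tail}, a uniform element of $\C_{n_+}$ has at least $e^{39}m(n_0)$ occurrences, except with probability at most $e^{-2K^2s+o(s)}$.

By our choice of $s$, we eventually have $\varepsilon e^{39}m(n_0)\ge e^{39}s/4$, respectively $e^{39}m(n_0)>r$. In either case
\[
p_{n_+}\le e^{-2K^2s+o(s)}+e^{-e^{39}s/4}\le e^{-1\,125\,000\,s+o(s)} .
\]
This contradicts \eqref{eq:lower} once $q$ is close to $1$, or $r$ is large. So neither $(a_{2n})$ nor $(a_{2n+1})$ is log-convex.

If $(a_n)$ were log-convex, then $(a_{2n})$ would be too. If $(a_n)$ were the moment sequence of a positive measure on $\mathbb R$, then $(a_{2n})$ would be log-convex by the Cauchy--Schwarz inequality. This completes the proof of Theorem~\ref{thm:main}.\qed

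\begin{rmk}
The constants have to satisfy $\sqrt{2c(\tau)}\,K<L<\sqrt2\,K$, with some room on each side. Such a choice is possible exactly when $c(\tau)<1$. This is where $\pi/4<1$ is needed.
\end{rmk}

\section{A variance formula for Hankel determinants}\label{sec:hankel}

If a nonzero polynomial $D(q)$ has nonnegative coefficients, then the second derivative of $\log D(e^\varepsilon)$ at $\varepsilon=0$ is a variance, and so it is nonnegative. The first assertion of Theorem~\ref{thm:hankel} therefore follows from the next formula.

\begin{thm}\label{thm:variance}
For every classical pattern $\tau$ of length $k$,
\[
\lim_{m\to\infty}\frac1{m^{2k}}\,\frac{d^2}{d\varepsilon^2}\log D_m^\tau(e^\varepsilon)\Big|_{\varepsilon=0}
=\frac{k}{2\,k!^4}\left(2\binom{2k-1}{k}^2-(1-c(\tau))\binom{4k-2}{2k-1}\right).
\]
\end{thm}

\begin{proof}
Put $\alpha=1/k!^2$. Let $\mu(n)$ and $\nu(n)$ be the first and second moments of $\occ_\tau$ on $\S_n$. Write $\occ_\tau$ as a sum of indicators over the $k$-subsets of $n$ independent uniform points. This shows that $\mu$ and $\nu$ are polynomials in $n\ge0$, with $\mu(n)=\alpha n^k+\cdots$.

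Disjoint subsets give independent indicators. Given that one of $k$ uniform points is at $z$, the probability that they form $\tau$ is $g_\tau(z)/k!$. So two subsets with one common element give covariance $c(\tau)/k!^2$. There are asymptotically $n^{2k-1}/(k-1)!^2$ such ordered pairs. Thus, as in \cite{JNZ15},
\begin{equation}\label{eq:var}
\nu(n)-\mu(n)^2=\alpha^2k^2c(\tau)\,n^{2k-1}+O(n^{2k-2}).
\end{equation}

Let $p\mapsto\tilde p$ be the linear map on polynomials that sends $(n+1)\cdots(n+r)$ to $x^r$. Then
\[
n!\,p(n)=\int_0^\infty x^n\tilde p(x)e^{-x}\,dx,\qquad
\widetilde{n^r}=x^r-\binom{r+1}2x^{r-1}+\cdots .
\]
Since $\binom{2k+1}2-2\binom{k+1}2=k^2$, formula \eqref{eq:var} gives
\begin{equation}\label{eq:V}
V:=\tilde\nu-\tilde\mu^2=\alpha^2k^2(c(\tau)-1)\,x^{2k-1}+\text{lower terms}.
\end{equation}

Let $J$ be the matrix of multiplication by $x$ in the orthonormal basis $\ell_i/i!$. It is symmetric and tridiagonal, with $J_{ii}=2i+1$ and $J_{i,i+1}=i+1$. For fixed $r$ and $d$,
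\begin{equation}\label{eq:powers}
(J^r)_{i,i+d}=\binom{2r}{r+d}i^r+O(i^{r-1})\qquad(i\to\infty).
\end{equation}
In this basis, the Gram matrix of the functional $x^n\mapsto P_n^\tau(e^\varepsilon)$ is
\[
I+\varepsilon\,\tilde\mu(J)+\tfrac12\varepsilon^2\,\tilde\nu(J)+O(\varepsilon^3).
\]
Its leading $m\times m$ minor is a constant multiple of $D_m^\tau(e^\varepsilon)$. So the required second derivative is
\[
\sum_{i<m}\tilde\nu(J)_{ii}-\sum_{i,j<m}\bigl(\tilde\mu(J)_{ij}\bigr)^2
=\sum_{i<m}V(J)_{ii}+\sum_{i<m\le j}\bigl(\tilde\mu(J)_{ij}\bigr)^2 .
\]
By \eqref{eq:V} and \eqref{eq:powers}, the first sum on the right is
\[
\frac k2\,\alpha^2(c(\tau)-1)\binom{4k-2}{2k-1}m^{2k}+O(m^{2k-1}).
\]
The second sum is the variance of a linear statistic of the Laguerre ensemble, and we evaluate it in the usual way (compare \cite{BD17}). For $1\le d\le k$, it has $d$ terms with $j-i=d$. So it equals
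\[
\alpha^2m^{2k}\sum_{d=1}^kd\binom{2k}{k+d}^2+O(m^{2k-1}).
\]
Finally, $d\binom{2k}{k+d}^2=k\binom{2k-1}{k+d-1}^2-k\binom{2k-1}{k+d}^2$. The sum over $d$ therefore telescopes to $k\binom{2k-1}{k}^2$, and the formula follows.
\end{proof}

\begin{ex}
For $\tau=21$ we have $c(\tau)=1/9$, and the limit is $1/72$. This agrees with the table in Section~\ref{sec:list}, by which $D_m^\tau$ is a power of $q$ times $\prod_{h<m}([1][2]\cdots[h])^2$.
\end{ex}

It remains to check the patterns named in Theorem~\ref{thm:hankel}. For $k=3$, the right side of \eqref{eq:crit} is $13/63$, and \eqref{eq:c} gives $c(132)=7/50<13/63$. For $k=4$, the right side is $491/1716$, which lies between $350/1225$ and $351/1225$. The number $c(\tau)$ is invariant under reversal, complementation and inversion. On the seven symmetry classes, \eqref{eq:c} gives
\[
\begin{array}{c|ccccccc}
\tau&1234&1243&1324&1432&1342&2143&2413\\\hline
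\text{size of the class}&2&4&2&4&8&2&2\\
1225\,c(\tau)&491&359&347&263&239&235&91
\end{array}
\]
The last five classes satisfy \eqref{eq:crit}, and they contain eighteen patterns. This completes the proof of Theorem~\ref{thm:hankel}.

\end{document}
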